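# The stochastic discrete nonlinear Schrödinger equation: Arrhenius law and optimal noise strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional discrete nonlinear Schrödinger equation, coupled to a norm-conserving heat bath, has a first-order transition between a disordered and a localised phase. Ebrahimi, Drossel and Just described this transition by mean-field theory, and their simulations showed hysteresis and an unexplained optimal noise strength. We treat the dynamics rigorously, with the nearest-neighbour coupling retained. In every finite chain the relaxation time is of order $\sigma^2+\sigma^{-2}$, where $\sigma$ is the noise strength, so an optimal noise strength exists. In a long chain of $L$ sites, every metastable phase has lifetime $\exp(L\Delta+o(L))$, at any strength of the attractive nonlinearity. Here $\Delta$ is the barrier of the exact free energy of the inverse participation ratio. For strong nonlinearity the lifetime is $(\sigma^2+\sigma^{-2})\exp(L\Delta+o(L))$, uniformly over all noise strengths.

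## 1 Introduction

The discrete nonlinear Schrödinger equation (DNSE) conserves energy and norm, and the two constraints together cause condensation into breathers [2–4]. The equilibrium side of this phenomenon is well developed. Chatterjee and Kirkpatrick [5] proved a first-order transition in a scaling where the coupling between sites is negligible. Dey, Kirkpatrick and Krishnan [6] retained the coupling and obtained the free energy in three and more dimensions.

Much less is known about time scales. Hannani and Olla [7] introduced a norm-conserving heat bath and proved exponential convergence to equilibrium, without quantifying the rate. Ebrahimi, Drossel and Just [1] derived the same stochastic equation (SDNSE) from a microscopic bath and gave a mean-field theory of its phase transition. Their simulations showed hysteresis, and transients that are shortest at an intermediate noise strength. They left the explanation of the latter open. In related settings, Iubini and Politi [8] obtained exponentially long lifetimes from an effective Langevin equation, and Das *et al.* [9] studied dephasing through an approximate kinetic equation. The closest rigorous work is by Arezzo and Scardicchio [10]. They replace the DNSE by Brownian motion on the microcanonical surface of the uncoupled model, and bound its relaxation time by stretched exponentials whose exponents do not match.

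Here we obtain matching bounds for the SDNSE itself. The difficulty is that the noise acts only on the phases. Norm is transported by the Hamiltonian motion alone, and this transport degenerates at empty sites. Section 2 states a dissipation estimate that overcomes the degeneracy with a loss only polynomial in the system size (see appendices A and B), and deduces the optimal noise strength. Section 3 identifies the free energy barrier and states the Arrhenius law. Its proof uses properties of the harmonic chain (appendix C), a continuous branch of optimal breathers (appendix D) and a decomposition of the canonical distribution (appendix E), and is completed in appendix F. Section 4 relates the results to the observations in [1].

## 2 The stochastic model

Consider a ring of $L\ge4$ sites with amplitudes $c_k=\sqrt{w_k}\,e^{i\theta_k}$ and normalisation $\sum_k w_k=1$. Put $a_k=w_kw_{k+1}$ and $\varphi_k=\theta_{k+1}-\theta_k$. The Hamiltonian of [1] reads

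$$H_S=2-K-\frac{\alpha}{2}Y,\qquad K=2\sum_k\sqrt{a_k}\cos\varphi_k,\qquad Y=\sum_kw_k^2, \tag{1}$$

where $Y$ is the inverse participation ratio. At inverse temperature $\beta>0$ and noise strength $\sigma>0$, the SDNSE is the Stratonovich equation

$$\dot c_k=i\frac{\partial H_S}{\partial\bar c_k}-i\beta\frac{\sigma^2}{2}c_k\frac{\partial H_S}{\partial\theta_k}+i\sigma c_k\xi_k(t), \tag{2}$$

with independent white noises $\xi_k$. Its generator is

$$\mathcal L=A+\gamma S,\qquad \gamma=\frac{\sigma^2}{2},\qquad S=\sum_k\left(\partial_{\theta_k}^2-\beta\,(\partial_{\theta_k}H_S)\,\partial_{\theta_k}\right),$$

where $A$ is the derivative along the Hamiltonian flow.

The stationary distribution is $\mu\propto e^{-\beta H_S}$ on the unit sphere. Averages $\langle\cdot\rangle$, scalar products, norms and variances refer to $\mu$ unless stated otherwise. The operator $A$ is antisymmetric, and $\langle f,Sf'\rangle=-\langle\nabla_\theta f,\nabla_\theta f'\rangle$. Hence the norm of $f_t=e^{t\mathcal L}f$ does not increase, and

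$$\int_0^\infty\|\nabla_\theta f_t\|^2\,dt\le\sigma^{-2}\|f\|^2. \tag{3}$$

Throughout, $\mathsf P$ denotes a quantity $C(L+\beta+|\alpha|)^Ce^{C\beta/L}$, where the absolute constant $C$ may change from line to line. It never depends on $\sigma$.

### 2.1 Phases and weights

Let $\Sigma$ be the simplex of weights $w$, and let $\Pi$ be the conditional average over the phases at fixed $w$. The noise relaxes the phases, in the sense that (see appendix A)

$$\|f-\Pi f\|\le\mathsf P\,\|\nabla_\theta f\|. \tag{4}$$

The letter $g$ always denotes a smooth function on $\Sigma$. The weights obey $\dot w_k=-\partial_{\theta_k}H_S=j_{k-1}-j_k$, with currents $j_k=-2\sqrt{a_k}\sin\varphi_k$. With $D_k=\partial_{w_{k+1}}-\partial_{w_k}$ we therefore have

$$Ag=\sum_kj_kD_kg,\qquad \Pi Ag=0,\qquad \|Ag\|^2\le4L\,\mathcal E(g),\qquad \mathcal E(g)=\sum_k\langle a_k(D_kg)^2\rangle. \tag{5}$$

The form $\mathcal E$ describes diffusive exchange of weight between neighbours. It is a weighted version of the Dirichlet form of the Brownian energy process [11]. Define

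$$\mathcal D(f)=\inf_g\left\{\|f-g\|^2+\mathcal E(g)\right\}.$$

Our central estimate, proved in appendix B, is that for all $f\in L^2(\mu)$

$$\int_0^\infty\mathcal D(f_t)\,dt\le\mathsf P\,(\sigma^2+\sigma^{-2})\,\|f\|^2. \tag{6}$$

### 2.2 Dependence on the noise strength

Let $t_{\rm rel}$ be the smallest time at which $\|f_t\|\le\|f\|/2$ for all $f$ of zero mean. Let $t_w=\sup_g\operatorname{Var}(g)/\mathcal E(g)$. This equilibrium quantity does not depend on $\sigma$, and it is finite by appendix C.

**Result 1.** *For all $L\ge4$, real $\alpha$, $\beta>0$ and $\sigma>0$,*

$$\max\left\{\frac{\operatorname{Var}(H_S)}{16\,\sigma^2},\ \frac{\sigma^2t_w}{\mathsf P}\right\}\le t_{\rm rel}\le\mathsf P\,(1+t_w)(\sigma^2+\sigma^{-2}). \tag{7}$$

*In particular, $t_{\rm rel}$ attains its minimum at a finite, nonzero noise strength.*

For the upper bound, note that $\operatorname{Var}(f)\le2(1+t_w)\mathcal D(f)$. If $f$ has zero mean then $t\|f_t\|^2\le\int_0^t\operatorname{Var}(f_s)\,ds$, and eq. (6) gives the claim.

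For the lower bounds take $f$ smooth, with zero mean and unit norm. At $t=t_{\rm rel}$,

$$\frac12\le\langle f,f-f_t\rangle=\int_0^t\left(\langle Af,f_s\rangle+\gamma\langle\nabla_\theta f,\nabla_\theta f_s\rangle\right)ds,$$

while $\int_0^t\|\nabla_\theta f_s\|\,ds\le\sqrt t/\sigma$ by eq. (3). If $f\propto H_S-\langle H_S\rangle$, the first term vanishes, and $|\nabla_\theta H_S|^2\le16$ gives the first lower bound. If $f=g$, the second term vanishes. Eqs. (4) and (5) then bound the first term by $\mathsf P\mathcal E(g)^{1/2}\|\nabla_\theta f_s\|$, which gives the second lower bound.

Finally, $f_t$ depends continuously on $(t,\sigma)$, so $t_{\rm rel}$ is lower semicontinuous in $\sigma$. It diverges as $\sigma\to0$ and as $\sigma\to\infty$, and therefore has a minimum.

## 3 Metastability at the phase transition

We now let $L\to\infty$ at fixed $\bar\beta=\alpha\beta/(2L)>0$, in either of two ways.

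- The nonlinearity $\alpha>0$ is fixed and $\beta=bL$, so that $b=2\bar\beta/\alpha$. This is the setting of the simulations in [1].
- The inverse temperature $\beta$ is fixed and $\alpha\propto L$. This is the standard thermodynamic limit of the DNSE, and we label it by $b=0$.

In both cases $\mathsf P$ is polynomial in $L$.

### 3.1 Free energy of the inverse participation ratio

A *profile* is a sequence $u_k\ge0$ on $\mathbb Z$ with $|u|=\sum_ku_k<1$. It represents a localised structure, with the remaining weight $x=1-|u|$ in a thermal background. With $K(u)=2\sum_k\sqrt{u_ku_{k+1}}$ and $Y(u)=\sum_ku_k^2$, define

$$\begin{aligned}\Psi(x)&=-\ln x+1-\sqrt{1+4b^2x^2}+\ln\frac{1+\sqrt{1+4b^2x^2}}2,\\ \mathcal F(u)&=\Psi(1-|u|)-bK(u)-\bar\beta\,Y(u),\\ F(y)&=\inf\{\mathcal F(u):Y(u)=y\}.\end{aligned} \tag{8}$$

The function $F$ is continuous on $[0,1)$ and diverges at $1$, where we set $F(1)=\infty$. Appendix E shows that, for every interval $I\subset[0,1]$ of positive length,

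$$\lim_{L\to\infty}\frac1L\ln\mu(Y\in I)=-\left(\inf_IF-\min F\right). \tag{9}$$

The splitting of the free energy into a breather and a background is the one-dimensional counterpart of the formula in [6]. What we need for the dynamics is that $Y$ is a good reaction coordinate: the optimal profile is unique up to translation and depends continuously on $y$ (appendix D).

For $b=0$ one finds $F(y)=-\ln(1-\sqrt y)-\bar\beta y$. This is the mean-field function of [1], whose transition lies at $\bar\beta_0\approx2.455$. For $b>0$, let $(\mathsf T\phi)_k=\phi_{k-1}+\phi_{k+1}$. Appendix D gives

$$\begin{aligned}F(y)&=1+\ln b-\bar\beta y+\max_{\omega>2}\left\{\operatorname{arcosh}\frac\omega2-b\omega+b\,\kappa(\omega)\sqrt y\right\},\\ \kappa(\omega)&=\min\Big\{\sum_k\phi_k\big((\omega-\mathsf T)\phi\big)_k:\ \phi\in\ell^2(\mathbb Z;\mathbb R),\ \sum_k\phi_k^4=1\Big\}.\end{aligned} \tag{10}$$

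The maximising $\omega$ is at least $\sqrt{4+b^{-2}}$, and $\kappa(\omega)\ge\omega-2$. Since $F'(y)=b\kappa(\omega)/(2\sqrt y)-\bar\beta$, the function $F$ increases strictly for $\alpha\sqrt y<\sqrt{4+b^{-2}}-2$. The disordered state $y=0$ is thus always a strict local minimum. Moreover,

$$\frac{\mathcal F(u)-\mathcal F(0)}b=\int_{1-|u|}^1\sqrt{4+(bx)^{-2}}\,dx-K(u)-\frac\alpha2Y(u).$$

For $u\neq0$ this expression decreases strictly with $b$. It is positive for all such $u$ when $b$ is small. It is negative for large $b$ if $u$ is a smooth bump of large width $\ell$, because then $2|u|-K(u)=O(\ell^{-2})$ while $Y(u)$ is of order $\ell^{-1}$. So for each $\alpha>0$ there is one value $\bar\beta_c(\alpha)$ at which the global minimum leaves $y=0$, and it does so by a jump.

For large $\alpha$, appendix D yields, locally uniformly in $y\in[0,1)$,

$$F(y)=-\ln(1-\sqrt y)-(\bar\beta-b^2)\,y-b^2+O(b^4). \tag{11}$$

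To leading order the coupling replaces $\bar\beta$ by $\bar\beta-b^2$. Hence $\bar\beta_c(\alpha)=\bar\beta_0+4\bar\beta_0^2/\alpha^2+O(\alpha^{-4})$.

### 3.2 Lifetime of the disordered and the localised phase

A *metastable phase* is a strict local minimum $y_0$ of $F$ that is not a global minimum. Its barrier is

$$\Delta=h-F(y_0)>0,\qquad h=\inf\Big\{\max_{[y_0,y]}F:\ F(y)<F(y_0)\Big\}, \tag{12}$$

where $y$ may lie on either side of $y_0$. Let $W_0$ be the connected component of $\{F<h\}$ that contains $y_0$. By construction $F\ge F(y_0)$ on $W_0$. A *well* is any closed interval $W\subset[0,1]$ containing $W_0$ such that $F>F(y_0)$ on $W\setminus W_0$.

We start eq. (2) from $\mu$ conditioned on $Y\in W$, which is the restricted ensemble of Penrose and Lebowitz [12]. The lifetime $\tau$ is the first time at which $Y$ leaves $W$.

**Result 2.** *Let $b\ge0$, $\bar\beta>0$ and $\epsilon>0$. For every metastable phase and every well,*

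$$(1+\sigma^2)\,e^{L(\Delta-\epsilon)}\le\tau\le(\sigma^2+\sigma^{-2})\,e^{L(\Delta+\epsilon)} \tag{13}$$

*with probability tending to one as $L\to\infty$, uniformly in $\sigma>0$. In particular, $L^{-1}\ln\tau\to\Delta$ in probability at any fixed noise strength.*

This covers breather nucleation for every $\alpha>0$ and every $\bar\beta>\bar\beta_c(\alpha)$.

For $b=0$ and $\bar\beta>2$, put $r=\sqrt{1-2/\bar\beta}$. Then $F$ has minima at $0$ and $(1+r)^2/4$, and a maximum at $(1-r)^2/4$. The barrier is

$$\Delta_0(\bar\beta)=\begin{cases}\bar\beta r-\ln\dfrac{1+r}{1-r},&2<\bar\beta<\bar\beta_0\quad\text{(decay of the breather)},\\[2ex] \ln\dfrac2{1+r}-\dfrac{1-r}{2(1+r)},&\bar\beta>\bar\beta_0\quad\text{(nucleation of the breather)}.\end{cases} \tag{14}$$

By eq. (11), $\Delta=\Delta_0(\bar\beta-b^2)+O(b^4)$ for small $b$. In this regime the two sides of eq. (13) can be matched for arbitrarily weak noise as well.

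**Result 3.** *Fix $\bar\beta>2$ with $\bar\beta\ne\bar\beta_0$. Let $W=[0,y_1]$ or $W=[y_1,1]$ be a well for $b=0$ that has $(1-r)^2/4$ in its interior. There is $b_0>0$ such that, for each $0\le b\le b_0$ and each $\epsilon>0$, the interval $W$ is a well and*

$$e^{L(\Delta-\epsilon)}\le\frac{\tau}{\sigma^2+\sigma^{-2}}\le e^{L(\Delta+\epsilon)} \tag{15}$$

*with probability tending to one as $L\to\infty$, uniformly in $\sigma>0$.*

Both results are proved in appendix F.

## 4 Discussion and Conclusion

The two lower bounds in eq. (7) identify the origin of the optimal noise strength. Only the bath can change the energy, and it does so at a rate proportional to $\sigma^2$. This agrees with the collapse of data on the time scale $\sigma^2t$ reported in [1]. Only the currents can move weight, and strong noise dephases them, so that transport slows down as $\sigma^{-2}$. Relaxation needs both processes.

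The optimum is therefore a turnover of the kind found by Kramers [13], and is akin to dephasing-assisted transport in linear networks [14]. It needs no resonance, and by Result 1 it persists at $\alpha=0$.

Result 2 turns the equilibrium description of the transition into a statement about the dynamics. It shows that the free energy barrier alone fixes the exponent of the lifetime. The local transport of weight and the degeneracy of the noise cause no further exponential delay. At coexistence eq. (14) gives $\Delta_0\approx0.136$, so $e^{L\Delta_0}$ grows by a factor of about $6\times10^3$ between $L=64$ and $L=128$. This is consistent with the switching seen in [1] at the smaller size and the hysteresis at the larger one.

That comparison is qualitative, since we do not determine subexponential prefactors. For the same reason we obtain neither the numerical value of the optimal noise strength nor its uniqueness. Our lifetimes refer to the restricted ensemble, whereas the transients in [1] start from uniformly random or single-site states. Outside the range of Result 3, the bounds in eq. (13) do not match when $\sigma$ is exponentially small in $L$.

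## Appendix A Distribution of the phases

Let $dw$ be the uniform probability measure on $\Sigma$. For any non-negative vector $w$ put $J_k=2\beta\sqrt{w_kw_{k+1}}$ and

$$Z(w)=\int\exp\Big(\sum_kJ_k\cos\varphi_k\Big)\prod_k\frac{d\theta_k}{2\pi}.$$

The weights have the unnormalised density $\rho=Z\,e^{\alpha\beta Y/2}$. At fixed weights the phases form an XY ring with couplings $J_k\le\beta$.

*Proof of eq. (4).* Since $\sum_kJ_k\le2\beta$, some bond has $J_k\le2\beta/L$. Removing it changes the Poincaré constant by at most a factor $e^{4\beta/L}$, by the bounded perturbation argument of Holley and Stroock [15].

On the resulting open chain, one phase and the $L-1$ increments are independent. Each has an even density $p$ that is non-increasing on $[0,\pi]$. For such a density the Cauchy–Schwarz inequality gives $\int(f-f(0))^2p\le\pi^2\int f'^2p$. The derivative with respect to any of these $L$ variables is a sum of at most $L$ derivatives $\partial_{\theta_k}$. Subadditivity of the variance then gives

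$$\|f-\Pi f\|^2\le\pi^2L^2e^{4\beta/L}\|\nabla_\theta f\|^2.$$

*Bond averages.* Let $e_k=\partial\ln Z/\partial J_k$ be the average of $\cos\varphi_k$. By Ginibre's inequality [16], $e_k$ is non-decreasing in each non-negative coupling, so $e_k\ge I_1(J_k)/I_0(J_k)$. The Bessel relations $I_0-I_2=2I_1/J$ and $I_2\le I_1$ yield

$$\frac{J_k}{2+J_k}\le e_k\le1. \tag{A.1}$$

Now regard $e_k$ as a function of the variables $r_l=\sqrt{2\beta w_l}$, so that $J_k=r_kr_{k+1}$. Reversing the sign of $r_l$ amounts to shifting $\theta_l$ by $\pi$. Thus $e_k$ is odd in $r_k$ and in $r_{k+1}$, and even in the other variables. Its derivatives up to third order are sums of cumulants of functions bounded by $C(1+\sqrt\beta)$, so they are bounded by $\mathsf P$. Consequently

$$n_k=\frac{e_k}{J_k}=\int_0^1\!\!\int_0^1(\partial_{r_k}\partial_{r_{k+1}}e_k)(\dots,sr_k,s'r_{k+1},\dots)\,ds\,ds'$$

is smooth and even in every $r_l$, and hence a smooth function of $w$. It is bounded by $\mathsf P$, as are its first derivatives in $r$. We also have $|Ar_l|\le2\sqrt{2\beta}$ and $\partial_{w_k}\ln Z=2\beta^2(n_kw_{k+1}+n_{k-1}w_{k-1})$. Together with eq. (A.1) this gives

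$$n_k^{-1}\le2+\beta,\qquad |A(n_k^{-1})|\le\mathsf P,\qquad|\partial_{w_k}\ln\rho|\le\mathsf P. \tag{A.2}$$

Finally, integration by parts gives $\beta\,\Pi(f\,\partial_{\theta_l}H_S)=\Pi(\partial_{\theta_l}f)$. Taking $f=j_k$ and using $Ag=-\sum_l(\partial_{\theta_l}H_S)\,\partial_{w_l}g$, we obtain

$$\Pi(j_kAg)=4n_ka_kD_kg. \tag{A.3}$$

## Appendix B The dissipation estimate

We follow the hypocoercivity scheme of Dolbeault, Mouhot and Schmeiser [17] (see [18] for explicit rates for ordinary Langevin dynamics). The scheme requires a bound on second derivatives. Standard elliptic estimates do not provide it here, because the coefficients $a_k$ vanish on the boundary of $\Sigma$. We prove it first.

*Second derivatives.* Write $g_k=D_kg$ and $g_{kl}=D_kD_lg$, and set

$$G_kg=-\rho^{-1}D_k(\rho\,a_kg_k),\qquad G=\sum_kG_k,\qquad Q=\|Gg\|^2+\mathcal E(g).$$

Then $\langle g',Gg\rangle=\mathcal E(g',g)$. We claim that each of the functions

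$$\sqrt{a_ka_l}\,g_{kl},\qquad(w_k-w_{k+1})\,g_k,\qquad\sqrt{w_kw_{k+2}}\,g_k,\qquad\sqrt{w_kw_{k+2}}\,g_{k+1} \tag{B.1}$$

has squared norm at most $\mathsf PQ$.

The field $D_k$ is tangent to all faces of $\Sigma$ except the two on which $a_k=0$. If $\psi$ vanishes on those two faces, integration by parts and eq. (A.2) give

$$|\langle D_k\psi\rangle|\le\mathsf P\langle|\psi|\rangle. \tag{B.2}$$

Put $v_k=a_kg_k$, $d_k=D_kv_k$ and

$$M^2=\sum_k\|d_k\|^2+\sum_{k\ne l}\langle a_ka_lg_{kl}^2\rangle.$$

In this appendix, $\simeq$, $\lesssim$ and $\gtrsim$ denote relations that hold up to an additive error $\mathsf P\mathcal E^{1/2}(M+\mathcal E^{1/2})$, where $\mathcal E=\mathcal E(g)$. Note that $\|G_kg+d_k\|\le\mathsf P\mathcal E^{1/2}$.

For $k\ne l$ we have

$$d_kd_l-(D_lv_k)(D_kv_l)=D_k(v_kd_l)-D_l(v_kD_kv_l).$$

Here $v_kD_kv_l=a_ka_lg_kg_{kl}+a_k(D_ka_l)g_kg_l$. The coefficient $a_kD_ka_l$ is zero for disjoint bonds. For adjacent bonds it is, up to sign, the product of the three weights involved. In either case it vanishes where $a_l=0$, and its modulus is at most $\sqrt{a_ka_l}$. So eq. (B.2) applies to both terms on the right, and

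$$\langle d_k,d_l\rangle\simeq\langle D_lv_k,D_kv_l\rangle. \tag{B.3}$$

For disjoint bonds the right-hand side equals $\langle a_ka_lg_{kl}^2\rangle$. For $l=k+1$ define

$$p=\sqrt{w_kw_{k+2}}\,(w_{k+1}g_{kl}-g_k),\qquad p'=\sqrt{w_kw_{k+2}}\,(w_{k+1}g_{kl}+g_l).$$

Then eq. (B.3) becomes

$$\langle d_k,d_l\rangle\simeq\langle p,p'\rangle\ge-\tfrac14\|p'-p\|^2. \tag{B.4}$$

To control the last term, write $(w_k,w_{k+1},w_{k+2})=(x,z,y)$. Use $x$ and $y$ as coordinates, with $x+y+z$ and all other weights held fixed. Then $D_k=-\partial_x$ and $D_l=\partial_y$. Let $V=x\partial_x+y\partial_y$. Integration by parts gives

$$\begin{aligned}2\langle(G_k+G_l)g,Vg\rangle&=\big\langle zx\,(2+V)(g_x^2)+zy\,(2+V)(g_y^2)\big\rangle\\&=\big\langle[\,x+y-z(1+V\ln\rho)\,]\,(xg_x^2+yg_y^2)\big\rangle.\end{aligned}$$

There are no boundary terms, since $V$ is tangent to the faces $x=0$ and $y=0$, and the factor $z$ vanishes on the third face. The terms containing $z$ in the last line are bounded by $\mathsf P\mathcal E$. For the rest we use the identity

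$$(x+y)(xg_x^2+yg_y^2)=(Vg)^2+xy(g_x-g_y)^2=(Vg)^2+(p'-p)^2.$$

Completing the square in $Vg$ yields

$$\|p'-p\|^2\lesssim\|(G_k+G_l)g\|^2\simeq\|d_k+d_l\|^2. \tag{B.5}$$

Eqs. (B.4) and (B.5) imply $2\langle d_k,d_{k+1}\rangle\gtrsim-\frac13(\|d_k\|^2+\|d_{k+1}\|^2)$. Each bond has only two neighbours, so

$$\|Gg\|^2\simeq\Big\|\sum_kd_k\Big\|^2\gtrsim\frac13\sum_k\|d_k\|^2+\sum_{k,l\ \rm disjoint}\langle a_ka_lg_{kl}^2\rangle. \tag{B.6}$$

The remaining terms follow from two pointwise identities, again with $l=k+1$:

$$\begin{aligned}p^2&=a_ka_lg_{kl}^2-D_l(w_ka_lg_k^2)+a_kg_k^2,\\ d_k^2&=a_k^2g_{kk}^2+D_k\big(a_k(w_k-w_{k+1})g_k^2\big)+2a_kg_k^2.\end{aligned}$$

By eq. (B.2) they give $\|p\|^2\simeq\langle a_ka_lg_{kl}^2\rangle$ and $\|d_k\|^2\simeq\|a_kg_{kk}\|^2$. Eqs. (B.4) and (B.5) also give $\|p\|^2+\|p'\|^2\lesssim3(\|d_k\|^2+\|d_l\|^2)$.

With eq. (B.6) we conclude that $M^2\lesssim C\|Gg\|^2$. Absorbing the error term gives $M^2\le\mathsf PQ$. Every function in eq. (B.1) has now been bounded, or is a difference of two functions that have been bounded. This proves the claim.

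*An auxiliary observable.* Define

$$Bg=\sum_k\frac{j_k\,g_k}{4n_k}.$$

Then $\Pi Bg=0$. By eq. (A.3), $\langle Ag',Bg\rangle=\mathcal E(g',g)$. The Hamiltonian equations give

$$A(\bar c_kc_{k+1})=i\left[\alpha(w_k-w_{k+1})\bar c_kc_{k+1}+w_{k+1}-w_k+\bar c_{k-1}c_{k+1}-\bar c_kc_{k+2}\right].$$

Since $j_k=-2\operatorname{Im}(\bar c_kc_{k+1})$, the term $(Aj_k)g_k$ is controlled by $\mathcal E$ and the functions in eq. (B.1). So is $j_kAg_k=\sum_lj_kj_lg_{kl}$. Using eq. (A.2) we arrive at

$$\|Bg\|^2+\|\nabla_\theta Bg\|^2\le\mathsf P\mathcal E(g),\qquad\|ABg\|^2\le\mathsf PQ. \tag{B.7}$$

*Regularity.* We need that $(1+G)^{-1}$ preserves smoothness on the closed simplex. Let $X_k$ and $X_k'$ generate the rotations of $(c_k,c_{k+1})$ by the two off-diagonal Pauli matrices. On the sphere, weighted by $\rho$, consider the operator of the quadratic form with integrand

$$\tfrac14\sum_k\left[(X_kf)^2+(X_k'f)^2\right]+|\nabla_\theta f|^2.$$

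It commutes with phase rotations and acts as $G$ on functions of $w$. Its vector fields generate $\mathfrak u(L)$, which acts transitively on the sphere, so it is hypoelliptic by Hörmander's theorem [19]. A smooth phase-invariant function on the sphere is a smooth function of $w$ [20]. The required smoothness follows.

*Proof of eq. (6).* Since $\mathcal D^{1/2}$ is a seminorm bounded by $\|\cdot\|$, it suffices to treat smooth initial data. We drop the time index and set $f^\perp=f-\Pi f$ and $g=(1+G)^{-1}\Pi f$. Then

$$\mathcal D(f)\le\|f^\perp\|^2+Q,\qquad\mathcal E(\Pi f,g)=Q,\qquad\mathcal E(g)\le\|f\|^2.$$

Differentiating in time,

$$\frac d{dt}\langle f,Bg\rangle=Q-\langle f^\perp,ABg\rangle-\gamma\langle\nabla_\theta f,\nabla_\theta Bg\rangle+\langle f^\perp,B\dot g\rangle.$$

Because $\Pi S=0$ and $\Pi A\Pi=0$, we have $(1+G)\dot g=\Pi Af^\perp$. Hence $\mathcal E(\dot g)\le-\langle A\dot g,f^\perp\rangle$, and eq. (5) gives $\mathcal E(\dot g)\le4L\|f^\perp\|^2$. Eqs. (4) and (B.7) now imply

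$$\frac d{dt}\langle f,Bg\rangle\ge\frac Q2-\mathsf P(1+\gamma^2)\|\nabla_\theta f\|^2.$$

We integrate over time, using $|\langle f,Bg\rangle|\le\mathsf P\|f\|^2$ and eq. (3). This bounds $\int Q\,dt$ by the right-hand side of eq. (6). Eqs. (3) and (4) give the same bound for $\int\|f^\perp\|^2dt$.

## Appendix C The harmonic chain

We need three properties of the case $\alpha=0$. In Fourier variables the phases are then independent and uniform. The mode weights $p_q$ have density proportional to $\exp(2\beta\sum_qp_q\cos q)$ on the simplex.

*Delocalisation.* Averaging over the Fourier phases gives $\langle|c_k|^4\rangle\le2/L^2$, so

$$\langle Y\rangle\le2/L. \tag{C.1}$$

*Partition integral.* We complete the calculation in appendix E of [1] to an exact formula. Let $z_L(\beta)=\int Z\,dw$ and $\omega=\lambda+1/\lambda$ with $\lambda>1$. The Laplace transform of $\beta^{L-1}z_L(\beta)/(L-1)!$ at $\omega$ is

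$$\prod_q\frac1{\omega-2\cos q}=\frac1{\lambda^L+\lambda^{-L}-2}=\sum_{n\ge1}n\lambda^{-nL}.$$

Since $\lambda^{-n}$ is the transform of $nI_n(2\beta)/\beta$, we find

$$z_L(\beta)=L!\,\beta^{-L}\sum_{n\ge1}n^2I_{nL}(2\beta).$$

We have $I_{n+1}(2\beta)\le\min\{1,\beta/(n+1)\}\,I_n(2\beta)$. For bounded $\beta/L$ the sum is therefore within a constant factor of its first term. The uniform large-order expansion of $I_L$ [21] and Stirling's formula give, in both scalings and uniformly for $L^{-2}\le x\le1$,

$$x^{L-1}z_L(x\beta)=e^{-L\Psi(x)+o(L)}. \tag{C.2}$$

*A comparison lemma.* Let a probability density on $\Sigma$ have a logarithm with $\ell^1$-Lipschitz constant $\Lambda$. Suppose that $\operatorname{Var}(g)\le C_0\sum_k\|D_kg\|^2$ for all $g$. Then

$$\operatorname{Var}(g)\le C(L+\Lambda)^6(1+C_0)\,\mathcal E(g), \tag{C.3}$$

with all averages taken for that density.

To prove this, put $\varepsilon=1/(L+\Lambda)$ and fix $z\in\Sigma$. We pass from $w$ to $(1-\varepsilon)w+\varepsilon z$ by changing one partial sum $s_k=w_1+\dots+w_k$ at a time. First multiply $s_1,\dots,s_{L-1}$, in this order, by $1-\varepsilon$. Then add $\varepsilon(z_1+\dots+z_k)$ to $s_k$, for $k=L-1,\dots,1$.

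Each step carries some amount $\ell$ of weight across one bond $k$. When a fraction $s$ has been carried, $a_k\ge s(1-s)\ell^2$. The step therefore changes $g$ by at most

$$\int_0^1\frac{\sqrt{a_k}\,|D_kg|}{\sqrt{s(1-s)}}\,ds.$$

Every intermediate point has the form $(1-\varepsilon)w+\varepsilon z'$ with $z'\in\Sigma$. It is an affine function of $w$ with Jacobian at least $(1-\varepsilon)^L$. Its distribution is thus bounded by $(1-\varepsilon)^{-L}e^{2\varepsilon\Lambda}\le C$ times that of $w$. Minkowski's inequality gives

$$\|g((1-\varepsilon)w+\varepsilon z)-g(w)\|^2\le CL\,\mathcal E(g). \tag{C.4}$$

Let $\tilde g(w)$ be the average of $g((1-\varepsilon)w+\varepsilon z)$ over $z$ with density $\varpi\propto\prod_kz_k^2$. Then $\|\tilde g-g\|^2\le CL\mathcal E(g)$, and

$$D_k\tilde g(w)=-\frac{1-\varepsilon}\varepsilon\int\left[g((1-\varepsilon)w+\varepsilon z)-g(w)\right]D_k\varpi\,dz.$$

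The moments of the Dirichlet distribution give $\int(D_k\varpi)^2/\varpi\,dz\le36L^2$. With eq. (C.4) it follows that $\sum_k\|D_k\tilde g\|^2\le CL^4\varepsilon^{-2}\mathcal E(g)$. Applying the hypothesis to $\tilde g$ proves eq. (C.3).

For any $\alpha$, the density $\rho$ is bounded above and below on a convex domain. The hypothesis then holds with some finite $C_0$, so $t_w<\infty$.

*Poincaré inequality.* We claim that

$$t_w\le\mathsf P\qquad\text{for }\alpha=0. \tag{C.5}$$

A log-concave distribution has Euclidean Poincaré constant at most a universal multiple of the squared diameter of its support [22]. This applies to the mode weights $p_q$, and eq. (C.3) converts it to a Poincaré inequality for their nearest-neighbour form.

For a function of the weights in any orthonormal basis, the squared gradient on the sphere is $4\sum_{k<l}w_kw_l(\partial_{w_k}g-\partial_{w_l}g)^2$. This dominates the nearest-neighbour form. Split the variance of a smooth $f$ into the part due to the uniform Fourier phases and the variance of its average over those phases. We obtain $\operatorname{Var}(f)\le\mathsf P\langle|\nabla f|^2\rangle$ on the sphere.

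For a function $g$ of the site weights, $|\nabla g|^2\le2L\sum_k(D_kg)^2$. A second application of eq. (C.3), now with eq. (A.2), proves eq. (C.5).

## Appendix D The breather branch

We show that there is an $\ell^1$-continuous family of profiles $U_y$, $0\le y<1$, with $Y(U_y)=y$ and $\mathcal F(U_y)=F(y)$, such that

$$Y(u^n)\to y,\quad\limsup_n\mathcal F(u^n)\le F(y)\quad\Longrightarrow\quad u^n\to U_y\ \text{ in }\ell^1\text{, up to translations.} \tag{D.1}$$

For $b=0$ take $U_y=\sqrt y\,\delta_0$. The assertions follow from $Y(u)\le|u|\max_ku_k\le|u|^2$. For general $b$, the functional $\mathcal F$ differs from its value at $b=0$ by at most $2b$. In particular, $|u|$ stays away from $1$ whenever $\mathcal F(u)$ is bounded.

From now on let $b>0$. We first study the minimisation that defines $\kappa(\omega)$, for $\omega>2$.

*Compactness.* A minimising sequence is bounded in $\ell^2$ and obeys $1\le\|\phi\|_\infty^2\|\phi\|_2^2$. After translations, a subsequence has a nonzero weak limit $\phi$. With $\vartheta=\|\phi\|_4^4$, the Brezis–Lieb splitting [23] gives $\kappa\ge\kappa\sqrt\vartheta+\kappa\sqrt{1-\vartheta}$. Hence $\vartheta=1$ and the convergence is strong.

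Every minimiser solves $(\omega-\mathsf T)\phi=\kappa\phi^3$ and therefore lies in $\ell^1$. Taking absolute values gives a non-negative minimiser.

*Symmetry.* We use the Fourier rearrangement of Lenzmann and Sok [24]. Let $\phi\ge0$ be a minimiser, and let $\phi^\sharp$ be the real even sequence with Fourier transform $|\hat\phi|$. Both have the same quadratic form. Also $\|\phi^\sharp\|_4\ge\|\phi\|_4$, since $\|\phi\|_4^4$ is the average of

$$\hat\phi(q_1)\hat\phi(q_2)\,\overline{\hat\phi(q_3)\hat\phi(q_1+q_2-q_3)}.$$

So $\phi^\sharp$ is a minimiser too, and this product is non-negative everywhere.

The equation for $\phi^\sharp$ reads $(\omega-2\cos q)|\hat\phi|=\kappa\,|\hat\phi|*|\hat\phi|*|\hat\phi|$. The set where $\hat\phi\ne0$ contains a neighbourhood of $0$ and is closed under triple sums, so it is the whole circle. Setting $q_3=0$ shows that $\hat\phi/|\hat\phi|$ is a character of the circle. Thus $\phi$ is a lattice translate of $\phi^\sharp$.

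*Uniqueness.* We use a Morse index argument in the manner of Pacella [25]. At a minimiser, the second variation $\omega-\mathsf T-3\kappa\phi^2$ is non-negative on the hyperplane orthogonal to $\phi^3$.

Suppose $\phi\ne\phi'$ are even non-negative minimisers, labelled so that $\phi_0\le\phi_0'$. Their $\ell^4$ norms agree, so $\psi=(\phi-\phi')_+$ is nonzero. On the support of $\psi$,

$$(\omega-\mathsf T)\psi\le\kappa(\phi^2+\phi\phi'+\phi'^2)\psi<3\kappa\phi^2\psi.$$

The restrictions of $\psi$ to $k>0$ and to $k<0$ are nonzero and have non-adjacent supports. They span a plane on which the second variation is negative definite, which is a contradiction.

Denote the unique even non-negative minimiser by $\phi_\omega$. By compactness it depends continuously on $\omega$.

*Minimisation at fixed $y$.* The function $\kappa$ is concave, being a minimum of affine functions, and its slope is $N(\omega)=\|\phi_\omega\|_2^2$. So $N$ is continuous and non-increasing. The trial sequence $\delta_0$ shows that $1\le N\le\omega/(\omega-2)$.

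The function $\Psi$ is convex, with $\Psi'(x)=-\sqrt{x^{-2}+4b^2}$. Its slope equals $-b\omega$ at $x_\omega=1/(b\sqrt{\omega^2-4})$. Bounding $\Psi$ below by its tangent at that point gives

$$\mathcal F(u)\ge1+\ln b+\operatorname{arcosh}\frac\omega2-b\omega+b\left[\omega|u|-K(u)\right]-\bar\beta Y(u). \tag{D.2}$$

The square bracket is at least $\kappa(\omega)\sqrt{Y(u)}$.

The function $x_\omega+N(\omega)\sqrt y$ decreases strictly in $\omega$, from $\infty$ to $\sqrt y$. It takes the value $1$ at a unique $\omega(y)$, which is continuous in $y$ and satisfies $x_{\omega(y)}\le1$. For this $\omega$, both inequalities become equalities at

$$U_y=\sqrt y\,\phi_{\omega(y)}^2.$$

This proves eq. (10) and the continuity of $U_y$.

Under the hypothesis of eq. (D.1), eq. (D.2) gives $\limsup_n[\omega|u^n|-K(u^n)]\le\kappa(\omega)\sqrt y$ at $\omega=\omega(y)$. If $y=0$, this forces $|u^n|\to0$. If $y>0$, then $\sqrt{u^n}/Y(u^n)^{1/4}$ is a minimising sequence for $\kappa$. In both cases eq. (D.1) follows.

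*Small $b$.* Write $F(y)=R(b,y)-\bar\beta y$ and $\kappa(\omega)=\omega\hat\kappa(\varepsilon)$, with $\varepsilon=1/\omega$. As $\omega\to\infty$ we have $N\to1$, so $\phi_\omega\to\delta_0$.

The sequence $\psi=\sqrt{\hat\kappa}\,\phi_\omega$ solves $(1-\varepsilon\mathsf T)\psi=\psi^3$, whose linearisation at $\varepsilon=0$, $\psi=\delta_0$ is invertible. As in the anticontinuum construction of breathers [26], $\psi$ is therefore analytic in $\varepsilon$. The substitution $\psi_k\to(-1)^k\psi_k$ shows that $\hat\kappa=\|\psi\|_4^2$ is even in $\varepsilon$. From $\psi_{\pm1}=\varepsilon+O(\varepsilon^3)$ and $\hat\kappa'=-\sum_k(\phi_\omega\mathsf T\phi_\omega)_k$ we find $\hat\kappa=1-2\varepsilon^2+O(\varepsilon^4)$.

With $\zeta=b\omega$, eq. (10) becomes

$$R(b,y)=\max_\zeta\left\{1+\ln\frac{\zeta+\sqrt{\zeta^2-4b^2}}2-\zeta+\zeta\,\hat\kappa(b/\zeta)\sqrt y\right\}.$$

The expression in braces is concave in $\zeta$. At $b=0$ it has a nondegenerate maximum at $\zeta=1/(1-\sqrt y)$. Hence $R$ extends to a function that is even in $b$ and analytic in $(b,\sqrt y)$ near $\{0\}\times[0,1)$. Its term of order $b^2$ is $-b^2(\zeta^{-2}+2\sqrt y/\zeta)=-b^2(1-y)$, which gives eq. (11).

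## Appendix E Decomposition of the canonical distribution

Let $m=\rho\,dw$ be the unnormalised distribution of the weights. Call a vector $u\ge0$ on the ring *sparse* if it has at most $3\sqrt L$ nonzero entries and $x=1-|u|\ge L^{-2}$. Cutting the ring at an empty site turns $u$ into a profile, so $\mathcal F(u)$ is defined.

Let $\nu_u$ be the law of $u+xz$, where $z$ are the weights of the harmonic chain at inverse temperature $x\beta$. By eq. (C.2),

$$d\nu_u=e^{L\Psi(1-|u|)+o(L)}\,Z(w-u)\,\mathbf 1_{w\ge u}\,dw. \tag{E.1}$$

This formula does not need the restriction on the support. All error terms in this appendix are uniform in $u$ and $w$.

*Lower bound.* Let $u$ be sparse and $w\ge u$. Then $Y(w)\ge Y(u)$, and $J_k(w)\ge J_k(w-u)+J_k(u)$ by the Cauchy–Schwarz inequality. At most $6\sqrt L$ couplings differ between $w-u$ and $w$. Raising them one at a time and integrating eq. (A.1) gives

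$$\ln Z(w)\ge\ln Z(w-u)+\beta K(u)-12\sqrt L\,\ln(1+\beta/2).$$

Therefore

$$e^{-L\mathcal F(u)}\,\nu_u\le e^{o(L)}\,m. \tag{E.2}$$

*Upper bound.* We separate the large amplitudes by a layer of small weight, as in [6, 27]. Given $w$ in the interior of $\Sigma$, let $S_j$ be the set of sites within distance $j$ of a site with $w_k>L^{-1/4}$. The layers $S_{j+1}\setminus S_j$ are disjoint, so for some $0\le j<L^{1/4}$ the layer has weight at most $L^{-1/4}$.

Take the smallest such $j$. Let $u$ be the restriction of $w$ to $S_j$, rounded down to multiples of $L^{-2}$. Then $u$ is sparse, and only $e^{O(\sqrt L\ln L)}$ different $u$ occur. Let $\mathcal C_u$ be the cell of all $w$ that lead to $u$.

On this cell $Y(w)=Y(u)+o(1)$. The couplings inside $S_j$ sum to $\beta K(u)+o(L)$. Those leaving $S_j$ sum to at most $4\beta L^{-1/8}$. The upper bound in eq. (A.1) thus gives $\ln Z(w)\le\ln Z(w-u)+\beta K(u)+o(L)$, that is,

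$$m|_{\mathcal C_u}\le e^{-L\mathcal F(u)+o(L)}\,\nu_u. \tag{E.3}$$

*Large deviations.* For an interval $I$ of positive length we obtain

$$m(Y\in I)=\exp\left(-L\inf_IF+o(L)\right). \tag{E.4}$$

The upper bound follows by summing eq. (E.3) over the cells that meet $\{Y\in I\}$. For the lower bound, take $y$ in the interior of $I$ and let $u$ be $U_y$ truncated to $|k|\le\sqrt L$. By eq. (C.1), $Y\to y$ in probability under $\nu_u$, so eq. (E.2) gives the claim. Normalising proves eq. (9).

*Comparison of components.* Write $\mathcal E_m$ for the form $\mathcal E$ with $m$ in place of $\mu$. We apply eq. (C.5) to the function $z\mapsto g(u+xz)$ and use $xz_k\le w_k$. With eq. (E.2) this gives

$$\operatorname{Var}_{\nu_u}(g)\le\mathsf P\int\sum_ka_k(D_kg)^2\,d\nu_u\le e^{L\mathcal F(u)+o(L)}\,\mathcal E_m(g). \tag{E.5}$$

Now let $u$ and $u'$ be sparse, with $\|u-u'\|_1\le2\delta$ and with $\mathcal F$ below a fixed bound on both. Let $v$ be their componentwise maximum. For small $\delta$, the weight $|v|$ stays away from $1$.

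Since $Z$ is increasing, eq. (E.1) gives $\nu_v\le e^{C\delta L}\nu_u$ for large $L$, with $C$ independent of $\delta$. The same holds with $u'$ in place of $u$. Comparing both means with the mean under $\nu_v$, we find

$$|\nu_u(g)-\nu_{u'}(g)|^2\le2e^{C\delta L}\left(\operatorname{Var}_{\nu_u}(g)+\operatorname{Var}_{\nu_{u'}}(g)\right). \tag{E.6}$$

## Appendix F Bounds for the lifetime

Let $\Omega=\{Y\in W\}$. By eq. (E.4), $m(\Omega)=e^{-LF(y_0)+o(L)}$.

*Upper bound.* We chain overlapping components, in the spirit of Markov chain decomposition [28]. Fix a small $\delta>0$. Choose $y'$ with $F(y')<F(y_0)$ and with $F\le h+\delta$ between $y_0$ and $y'$.

For $0<\eta<\Delta$, call a cell that meets $\Omega$ *good* if $\mathcal F(u)\le F(y_0)+\eta$. If $\eta$ is small and $L$ is large, every good $u$ lies within $\delta$ of a translate of some $U_y$ with $y\in W_0$.

Otherwise there would be counterexamples with $\eta\to0$, $L\to\infty$ and $Y(u)\to y\in W$. The limit would satisfy $F(y)\le F(y_0)$. By the definition of a well, this means $y\in W_0$ and $F(y)=F(y_0)$, which contradicts eq. (D.1).

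Starting from a good $u$, we follow the branch from $U_y$ to $U_{y'}$. We truncate each profile to $|k|\le\sqrt L$, apply the same translation and place it on the ring. This gives sparse vectors $u=v_0,v_1,\dots,v_n$, with $n$ bounded independently of $L$, such that

$$\|v_{i+1}-v_i\|_1\le2\delta,\qquad\mathcal F(v_i)\le h+2\delta,\qquad\mathcal F(v_n)=F(y')+o(1).$$

We use eqs. (E.5) and (E.6) along the chain, and eq. (E.2) at its end. The result is

$$\nu_u(|g|)\le e^{L(h+C\delta)/2}\,\mathcal E_m(g)^{1/2}+e^{LF(y')/2+o(L)}\,m(g^2)^{1/2}.$$

Every cell that meets $\Omega$ has $\mathcal F(u)\ge F(y_0)-o(1)$. By eq. (E.3), its contribution to $\int_\Omega|g|\,dm$ is at most $e^{o(L)}m(\Omega)\,\nu_u(|g|)$. We sum this over the $e^{o(L)}$ good cells.

The other cells that meet $\Omega$ have total measure at most $e^{-\eta L+o(L)}m(\Omega)$. On them we use the Cauchy–Schwarz inequality. After normalising the measure we obtain, for some $\eta'>0$ and all large $L$,

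$$\int_\Omega|g|\,d\mu\le\mu(\Omega)^{1/2}\left[e^{L(\Delta+C\delta)/2}\,\mathcal E(g)^{1/2}+e^{-\eta'L}\|g\|\right].$$

Writing $f=g+(f-g)$ and optimising over $g$ extends this to all $f\in L^2(\mu)$:

$$\int_\Omega|f|\,d\mu\le\mu(\Omega)^{1/2}\left[3e^{L(\Delta+C\delta)/2}\,\mathcal D(f)^{1/2}+e^{-\eta'L}\|f\|\right]. \tag{F.1}$$

Now take $f_s=e^{s\mathcal L}\mathbf 1_\Omega$, for which $\|f_s\|^2\le\mu(\Omega)$. The probability of being in $\Omega$ at time $s$ is $\mu(\Omega)^{-1}\int_\Omega f_s\,d\mu$. For every $s\le t$ this is at least $\operatorname{Prob}(\tau>t)$. Averaging over $s$ and using eqs. (F.1) and (6), we get

$$\operatorname{Prob}(\tau>t)\le\left(\frac{\mathsf P\,(\sigma^2+\sigma^{-2})\,e^{L(\Delta+C\delta)}}t\right)^{1/2}+e^{-\eta'L}.$$

Choosing $C\delta<\epsilon$ proves the upper bounds in eqs. (13) and (15).

*Lower bound in Result 2.* Let $0<\delta<\min\{\Delta,\epsilon\}$. Choose a smooth function $\chi$ on $[0,1]$ that equals $1$ outside $W_0$ and vanishes on $\{y\in W_0:F(y)\le h-\delta\}$. Put $g=\chi(Y)$.

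By eq. (E.4), $g$ vanishes initially with probability $1-o(1)$. At time $\tau$ it equals $1$. Along trajectories $\dot g=Ag$, because the bath does not act on the weights. The function $Ag$ is bounded and supported where $F(Y)\ge h-\delta$, so

$$\langle|Ag|\rangle+\|Ag\|^2\le\mu(\Omega)\,e^{-L(\Delta-\delta)+o(L)}. \tag{F.2}$$

Let $\Xi=\sup_{s\le t}|\int_0^sAg\,ds'|$. In the stationary process $\mathbb E\,\Xi\le t\langle|Ag|\rangle$. The maximal inequality for additive functionals of a stationary Markov process [29, Lemma 2.4] gives in addition

$$\mathbb E\,\Xi^2\le Ct\,\sup_f\left\{2\langle Ag,f\rangle+\langle f,\mathcal Lf\rangle\right\}\le\mathsf P\,t\,\sigma^{-2}\|Ag\|^2.$$

Here $C$ is an absolute constant, and the last step uses $\Pi Ag=0$ and eq. (4).

Conditioning on $\Omega$ increases probabilities by at most a factor $1/\mu(\Omega)$. Markov's inequality and eq. (F.2) therefore give

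$$\operatorname{Prob}(\tau\le t)\le o(1)+t\,\min\{1,\sigma^{-2}\}\,e^{-L(\Delta-\delta)+o(L)}.$$

This completes the proof of Result 2.

*Lower bound in Result 3.* By appendix D, as $b\to0$ the function $F$ converges to its form at $b=0$. The convergence is uniform, and locally $C^2$ in the variable $\sqrt y$. The limit has positive slope at $\sqrt y=0$ and nondegenerate critical points. So for small $b$ the interval $W$ remains a well, and $h=F(y_*)$ at a local maximum $y_*$ close to $(1-r)^2/4$.

It remains to gain a factor $\sigma^{-2}$ in the lower bound. We do so by showing that the energy has to cross a barrier of the same height $h$. Define

$$\mathcal Y=\frac2\alpha(2-H_S)=Y+\frac{2K}\alpha,\qquad k(y)=-\partial_bR(b,y),\qquad\mathcal Y_*=y_*+\frac{2k(y_*)}\alpha.$$

Extend $m$ to the sphere as $e^{\beta K+L\bar\beta Y}$ times the uniform distribution. We claim that for every $\delta>0$ there is $\delta'>0$ such that, for large $L$,

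$$m(|\mathcal Y-\mathcal Y_*|\le\delta')\le e^{-L(h-\delta)}. \tag{F.3}$$

For $b=0$ this follows from eq. (E.4), since $|\mathcal Y-Y|\le4/\alpha\to0$.

For $b>0$, consider a small box around a point $(Y,K)=(y,k)$, and write $e^{LbK}=e^{Lb'K}e^{-L(b'-b)K}$. We apply eq. (E.4) at the parameter $b'$. Its upper bound also holds for $b'<0$, since $Z=\sum_{n\in\mathbb Z}\prod_lI_n(J_l)$ does not increase when the couplings change sign. Up to an error that vanishes with the size of the box, the measure of the box decays in $L$ at a rate of at least

$$R(b',y)+(b'-b)k-\bar\beta y\ge F(y)+(b'-b)(k-k(y))-C(b'-b)^2.$$

This holds for small $|b'|$ and for $y$ near $y_*$, with $C$ independent of $b$. Choose $b'-b=2c\,(k-k(y))$ with a small constant $c>0$. The rate is then at least $F(y)+c\,(k-k(y))^2$.

On the segment $y+2k/\alpha=\mathcal Y_*$, $|k|\le2$, we have $k-k(y_*)=-\alpha(y-y_*)/2$ and $|y-y_*|\le C/\alpha$. The function $k(y)$ is Lipschitz and $F'(y_*)=0$. On the segment the rate is therefore at least

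$$h+\left[c\,(\alpha/2-C)^2-C\right](y-y_*)^2.$$

This is at least $h$ once $\alpha=2\bar\beta/b$ is large. Covering the segment by finitely many boxes proves eq. (F.3).

Finally let $f=\chi(\mathcal Y)$, where $\chi$ is a smooth step from $0$ to $1$ across the interval $|\mathcal Y-\mathcal Y_*|\le\delta'$, equal to $0$ on the side of $y_0$. Both $\mathcal Y-Y$ and $\mathcal Y_*-y_*$ are $O(1/\alpha)$. So for small $b$ and $\delta'$, the function $f$ vanishes initially with probability $1-o(1)$, and it equals $1$ when $Y$ reaches $y_1$.

As $f$ is a function of the energy, $\mathcal Lf=\gamma Sf$. The function $Sf$ is polynomially bounded in $L$ and supported on the set in eq. (F.3). Dynkin's formula, stopped at $\min\{\tau,t\}$, gives

$$\operatorname{Prob}(\tau\le t)\le o(1)+\frac{t\,\langle|\mathcal Lf|\rangle}{\mu(\Omega)}\le o(1)+t\,\sigma^2e^{-L(\Delta-\delta)+o(L)}.$$

Together with Result 2, this proves eq. (15).
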